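# The boundary effect with optimal constants and existence of Black Holes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,g,p)$ be a compact, connected, orientable three dimensional initial data set with smooth boundary, and let
$$\mu=\tfrac12\left(R-|p|^2+(\operatorname{tr}p)^2\right),\qquad J=\operatorname{div}p-d\operatorname{tr}p .$$
For a surface $\Sigma$ with a unit normal, put $\theta=H+\operatorname{tr}_\Sigma p$. An apparent horizon is a closed embedded surface in the interior of $M$ with $\theta=0$ for one choice of normal. We assume throughout that $\theta_\pm=H\pm\operatorname{tr}_{\partial M}p>0$ on $\partial M$, for the outward normal. We write $N_r(\Gamma)$ for the set of points at distance less than $r$ from $\Gamma$.

Suppose that $\mu-|J|\ge\Lambda$ and $H-|\operatorname{tr}_{\partial M}p|\ge c>0$. Let $\Gamma\subset\partial M$ be a Jordan curve bounding a domain in $\partial M$ and a disk in $M$. The main theorem of Yau [19] gives an apparent horizon if $\Gamma$ bounds no disk within distance
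$$\sqrt{\frac32}\,\frac{\pi}{\sqrt{\Lambda+\frac23c^2}} .\tag{1.1}$$
In this paper we replace (1.1) by
$$\rho(\Lambda,c)=\frac{2}{\sqrt3}\,\frac{\pi}{\sqrt{\Lambda+\frac34c^2}},\tag{1.2}$$
and we show that both constants, $2/\sqrt3$ and $3/4$, are optimal. Theorems 4.1 and 5.2 are the main results.

Theorem 4.1 says that a boundary curve is filled in $N_r(\Gamma)$ for every $r>\rho(\Lambda,c)$. Here $c$ need only be a lower bound for the larger quantity $\sqrt{H^2-(\operatorname{tr}_{\partial M}p)^2}$. The conclusion holds whether or not there is a horizon, so black holes have to be detected by curves which leave the boundary.

Theorem 5.2 treats arbitrary curves. It produces a horizon as soon as the homological filling radius exceeds $2\pi/\sqrt{3\Lambda}$, and this constant is optimal. The constant of Schoen–Yau [17], and of the extension by Hirsch–Kazaras–Khuri–Zhang [13], is $\pi\sqrt{3/(2\Lambda)}$.

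For interior curves the boundary effect fails, even in vacuum. Theorem 6.2 is a counterexample to the criterion in the form quoted in [7, 15], where the radius is defined by interior curves.

The constants in (1.1) come from passing to the graph of Jang's equation. In Theorem 4.1 we use instead Witten's operator [18] with potentials, following Zeidler [20] and Cecchini–Lesourd–Zeidler [5]. The new point is to use two potentials, one of which is fixed by a real eigenvalue of a non-self-adjoint operator on $\partial M$. For boundary curves and $c=0$, the homological bound is essentially contained in Eichmair [8] and Galloway–Ó Murchadha [9]. The new point in Theorem 5.2 is that the absence of horizons supplies a stable surface spanning an interior curve.

## 2. An integral formula for spinors

Let $Y$ be a covering of a compact initial data set, with a spin structure. We regard its spinor bundle $S$ as a real bundle of rank four. Tangent vectors act by skew Clifford multiplication, with $v^2=-|v|^2$. The quaternion units $\mathbf i,\mathbf j,\mathbf k$ act as parallel skew endomorphisms which commute with this action.

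Let $\lambda$ be a constant, let $h$ be a smooth function lifted from the compact base, and put $m=\lambda\mathbf j+h\mathbf k$. In an orthonormal frame define
$$\widetilde\nabla_i=\nabla_i+P_i,\qquad P_i=\tfrac12p(e_i)\mathbf i+\tfrac14e_im,\qquad \mathcal D=\sum e_i\widetilde\nabla_i .$$
The endomorphisms $P_i$ and
$$Q_i=\sum_{j\ne i}e_ie_jP_j=\tfrac12\big(p(e_i)-(\operatorname{tr}p)e_i\big)\mathbf i-\tfrac12e_im$$
are symmetric. Hence for $X_i=\sum_{j\ne i}\langle\psi,e_ie_j\widetilde\nabla_j\psi\rangle$, the Lichnerowicz formula gives
$$\operatorname{div}X=|\widetilde\nabla\psi|^2-|\mathcal D\psi|^2+\Big\langle\psi,\Big(\tfrac R4+\sum\nabla_iQ_i-\sum P_iQ_i\Big)\psi\Big\rangle .$$
We have
$$\sum\nabla_iQ_i=\tfrac12\big(J\mathbf i-(\nabla h)\mathbf k\big),\qquad -\sum P_iQ_i=\tfrac14\big((\operatorname{tr}p)^2-|p|^2\big)+\tfrac38(\lambda^2+h^2).$$
The mixed term in the second sum is a multiple of $\mathbf im+m\mathbf i=0$. Therefore
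$$2\operatorname{div}X\ge2|\widetilde\nabla\psi|^2-2|\mathcal D\psi|^2+W|\psi|^2,\qquad W=\mu-|J|+\tfrac34(\lambda^2+h^2)-|\nabla h| .\tag{2.1}$$

Let $\nu$ be the outward normal of $\partial Y$ and $\omega$ the tangential part of $p(\nu)$. Let $\nabla^\partial$ be the induced spin connection and $\mathcal D^\partial=\sum_{a=1}^2\nu e_a\nabla^\partial_a$. Since $\sum\nu e_a\nabla_a=\mathcal D^\partial-\frac H2$, we find
$$2\langle X,\nu\rangle=\langle E\psi,\psi\rangle-H|\psi|^2-(\operatorname{tr}_{\partial Y}p)\langle\nu\mathbf i\psi,\psi\rangle,\qquad E=2\mathcal D^\partial+\omega\mathbf i-\nu m .$$
The symmetric involution $\nu\mathbf i$ splits $S|_{\partial Y}$ into its $\pm1$ eigenbundles $S_\pm$. The operator $E$ is symmetric and interchanges them. For compactly supported $\psi$ with boundary value $\psi_++\psi_-$, we obtain
$$\int_Y\big(2|\widetilde\nabla\psi|^2+W|\psi|^2\big)\le2\int_Y|\mathcal D\psi|^2+\int_{\partial Y}\big(2\langle E\psi_-,\psi_+\rangle-\theta_+|\psi_+|^2-\theta_-|\psi_-|^2\big).\tag{2.2}$$

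Suppose that $W>0$ and $\theta_+>0$. Let $\mathcal H$ be the $H^1$ closure of the smooth compactly supported spinors with $\psi_-=0$. By (2.2), $\|\psi\|_{H^1}\le C\|\mathcal D\psi\|_{L^2}$ on $\mathcal H$. So $\mathcal D\mathcal H$ is closed in $L^2$.

The formal adjoint of $\mathcal D$ is the operator of $(-p,-\lambda,-h)$, and the adjoint boundary condition is $\psi_+=0$. Changing the sign of $p$ interchanges $\theta_\pm$, so the adjoint problem satisfies the same estimate. Both boundary conditions are local and elliptic [3]. Thus any $\varphi\in L^2$ orthogonal to $\mathcal D\mathcal H$ is a smooth solution of the adjoint problem. Apply the estimate to $\chi_j\varphi$, where the $\chi_j$ are exhausting cutoffs with $\sup|\nabla\chi_j|\to0$. This gives $\varphi=0$, so $\mathcal D\mathcal H=L^2$.

Given a smooth compactly supported section $u$ of $S_-$, we can therefore find compactly supported spinors with $\psi_-=u$ and $\|\mathcal D\psi\|_{L^2}$ arbitrarily small. Completing the square in (2.2) proves the following.

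**Theorem 2.1.** *If $W>0$ on $Y$ and $\theta_+>0$ on $\partial Y$, then every smooth compactly supported section $u$ of $S_-$ satisfies*
$$\int_{\partial Y}\theta_-|u|^2\le\int_{\partial Y}\frac{|Eu|^2}{\theta_+}.\tag{2.3}$$

Without $p$ and the potentials, an inequality of this kind is due to Hijazi–Montiel [12]. Related boundary estimates under the dominant energy condition are in Raulot [16] and Chow [6].

## 3. Existence of real eigenvalues on the boundary

For $v$ tangent to $\partial Y$ put $\gamma(v)=v\mathbf j$. On the plane bundle $S_-$, this endomorphism is symmetric, has square $|v|^2$, and anticommutes with $\mathbf i$. Composing $E$ with the isometry $\nu\mathbf j:S_+\to S_-$ gives
$$\nu\mathbf jE=T+h\mathbf i+V-\lambda,\qquad T=-2\sum\gamma(e_a)\nabla_a^\partial,\qquad V=-\nu\omega\mathbf k .\tag{3.1}$$

Let $A\subset\partial Y$ be a compact connected surface with outward conormal $\eta$. We impose the boundary condition
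$$\mathbf i\gamma(\eta)u=\epsilon u\quad\text{on }\partial A,\tag{3.2}$$
where $\epsilon=\pm1$ is locally constant. This is a Riemann–Hilbert condition, and it makes $T$ skew-adjoint with compact resolvent. Integration by parts gives, for real constants $s$ and $\lambda$,
$$\|(T+s\mathbf i-\lambda)u\|^2=\|Tu\|^2+(s^2+\lambda^2)\|u\|^2+2s\int_{\partial A}\epsilon|u|^2 .\tag{3.3}$$

**Theorem 3.1.** *Let $\Gamma$ be a component of $\partial A$, and suppose that $x(\Gamma)=1$ for some $x\in H^1(Y;\mathbb Z_2)$. Take $\epsilon=-1$ on $\Gamma$ and $\epsilon=1$ on the rest of $\partial A$. Then $Y$ has a spin structure for which $T+B$ has a real eigenvalue for every bounded real operator $B$.*

*Proof.* We first find a spin structure for which $\dim\ker T$ is odd.

For a suitable orientation of $A$, the equation $Tu=0$ is the Cauchy–Riemann equation of the complex line bundle $(S_-,\mathbf i)$. The parallel quadratic map $u\mapsto\langle\gamma(\cdot)u,u\rangle$ takes its solutions to harmonic one forms, and makes $S_-$ a square root of the canonical bundle. The two lines (3.2) are those on which this one form vanishes on $\eta$.

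Glue $S_-$ to its conjugate by the antilinear involution $\epsilon\,\mathbf i\gamma(\eta)$. The result is a square root of the canonical bundle on the double $\widehat A$ of $A$. By Schwarz reflection, its holomorphic sections form the complexification of $\ker T$.

Let $\mathcal L$ be the square root obtained from a given spin structure and $\epsilon\equiv1$. Twisting the spin structure by $x$ twists $\mathcal L$ by the pullback $\hat x\in H^1(\widehat A;\mathbb Z_2)$ of $x|_A$. Reversing $\epsilon$ on $\Gamma$ twists $\mathcal L$ by the class $y$ dual to $\Gamma$. By Atiyah [2], the parity of $h^0$ is a quadratic function on square roots of the canonical bundle, and its bilinear form is the cup product. That is,
$$h^0(\mathcal L)+h^0(\mathcal L\hat x)+h^0(\mathcal Ly)+h^0(\mathcal L\hat xy)\equiv x(\Gamma)=1\pmod2 .$$
The parity of $\dim\ker T$ is unchanged by bounded skew perturbations. When $\epsilon\equiv1$, the operator $T+\mathbf i$ is injective by (3.3). So the first two terms are even, and one of the last two is odd. We fix the corresponding spin structure.

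The operator $(T+B-\lambda)(T-1)^{-1}$ is a compact perturbation of the identity. If $|\lambda|>\|B\|$, it remains invertible as $B$ is scaled to zero. When $B=0$, it acts by $\lambda$ on $\ker T$, and with positive determinant on each of the invariant planes into which $(\ker T)^\perp$ splits. Its Leray–Schauder degree is therefore $\operatorname{sign}\lambda$ for $|\lambda|>\|B\|$. Hence it has a kernel for some real $\lambda$. ∎

## 4. Geometry of initial data with lower bound on energy density

Let $\Gamma\subset\partial M$ be a smooth Jordan curve bounding a compact domain $D\subset\partial M$. Let $c>0$, $\Lambda+\frac34c^2>0$ and $r>\rho(\Lambda,c)$. Assume that
$$\mu-|J|\ge\Lambda\ \text{ on }N_r(\Gamma),\qquad \theta_+\theta_-\ge c^2\ \text{ on }D\cap N_r(\Gamma).$$

Choose $\kappa\in(0,c)$ so close to $c$ that $\rho_0=\rho(\Lambda,\kappa)$ is defined and less than $r$. By smoothing the distance to $\Gamma$, we get a smooth function $w$ with $|\nabla w|\le1$, with $w<0$ on $\Gamma$, and with $w>\rho_0$ outside $N_r(\Gamma)$. Take a regular value $\rho_1>\rho_0$ of $w|_{\partial M}$ such that $\{w\le\rho_1\}\subset N_r(\Gamma)$. Let $A$ be the component of $D\cap\{w\le\rho_1\}$ containing $\Gamma$.

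Take a compact neighborhood of $\{w\le\rho_1\}$ in $N_r(\Gamma)$ with smooth boundary, and let $M'$ be its component containing $\Gamma$. We make $\theta_\pm>0$ on all of $\partial M'$ by a conformal change supported in $\{w>\rho_1\}$. For this, take the conformal factor equal to $1$ on $\partial M'$, with nonnegative outward derivative which is large where needed.

By repeated use of the loop theorem, the kernel of $\pi_1(A)\to\pi_1(M')$ is normally generated by finitely many disjoint simple closed curves in the interior of $A$. Cut $A$ along these curves, and let $F$ be the piece containing $\Gamma$. We claim that $F$ contains no other component of $\partial A$.

Suppose that it does. Then an arc in $F$ joins $\Gamma$ to another component of $\partial A$. The mod 2 intersection number with this arc vanishes on the cutting curves, so it descends to the image $G$ of $\pi_1(A)$ in $\pi_1(M')$. Let $Y$ be the covering of $M'$ with fundamental group $G$. Then $A$ lifts into $\partial Y$, and we have a class $x\in H^1(Y;\mathbb Z_2)$ with $x(\Gamma)=1$. Give $Y$ the spin structure of Theorem 3.1.

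Observe that
$$\int_{-\infty}^{\infty}\frac{dz}{\Lambda+\frac34\kappa^2+\frac34z^2}=\rho_0 .$$
So for every $L>0$ there is a smooth nondecreasing function $\phi$, equal to $-L$ on $(-\infty,0]$ and to $L$ on $[\rho_0,\infty)$, with $\phi'<\Lambda+\frac34(\kappa^2+\phi^2)$. Put $h=\phi(w)$.

If $|\lambda|\ge\kappa$, then $W>0$ on $\{w\le\rho_1\}$. On the rest of $M'$ we have $h=L$, and the data do not depend on $L$. Hence for large $L$, inequality (2.3) holds on $Y$ for every $\lambda$ with $|\lambda|\ge\kappa$.

Theorem 3.1 gives a real number $\lambda_0$ and a smooth section $u$ on $A$ satisfying (3.2) and
$$(T+h\mathbf i+V)u=\lambda_0u,\qquad\|u\|=1 .$$
Fix a cutoff $\zeta$ on $A$ which is supported in $\{w<0\}\cup\{w>\rho_0\}$ and equals $1$ near $\partial A$. Apply (3.3) to the two pieces of $\zeta u$, with $s=-L$ and $s=L$ respectively. Both boundary terms are nonnegative, so
$$L\|\zeta u\|\le\|(T+h\mathbf i-\lambda_0)(\zeta u)\|=\|2\gamma(\nabla\zeta)u+V\zeta u\|\le C,\tag{4.1}$$
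with $C$ independent of $L$.

Fix a second cutoff $\chi$ which vanishes near $\partial A$ and equals $1$ wherever $\zeta\ne1$. Choose the sign in $\lambda=\lambda_0\pm\kappa$ so that $|\lambda|\ge\kappa$. By (3.1),
$$|E(\chi u)|\le\kappa|\chi u|+2|\nabla\chi||u| .$$
By (4.1), the last term is $O(L^{-1})$ in $L^2$, and $\|\chi u\|\to1$ as $L\to\infty$. Applying (2.3) to $\chi u$ gives
$$\int_A\frac{\theta_+\theta_--\kappa^2}{\theta_+}\,|\chi u|^2\le\frac CL .$$
Since $\theta_+\theta_-\ge c^2>\kappa^2$ on $A$, this is impossible for large $L$. The claim follows.

Every boundary circle of $F$ other than $\Gamma$ is thus contractible in $M'$, and we cap these circles by singular disks. If $D$ is a disk, then $\Gamma$ is contractible in $M'$ and Dehn's lemma applies. We have proved the following.

**Theorem 4.1.** *Let $\Gamma$ be a smooth Jordan curve bounding a domain $D\subset\partial M$. Let $c>0$, $\Lambda>-\frac34c^2$ and*
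$$r>\frac{2}{\sqrt3}\,\frac{\pi}{\sqrt{\Lambda+\frac34c^2}} .$$
*Assume that $\mu-|J|\ge\Lambda$ on $N_r(\Gamma)$, and that $H^2-(\operatorname{tr}_{\partial M}p)^2\ge c^2$ on $D\cap N_r(\Gamma)$. Then $\Gamma$ bounds in $N_r(\Gamma)$ a singular orientable surface whose genus is at most that of $D$. If $D$ is a disk, then $\Gamma$ bounds an embedded disk in $N_r(\Gamma)$.*

**Remark.** Suppose that the two lower bounds hold on all of $M$ and $\partial M$. If $\partial M$ consists of spheres and tori, one may always take $D$ to be a disk. Then $\operatorname{Rad}(M)\le\rho(\Lambda,c)$ for the radius defined in [19], so the threshold (1.1) is never reached. In vacuum the bound is $4\pi/(3c)$, in place of $3\pi/(2c)$. When both sides of $\Gamma$ have positive genus we obtain a spanning surface, as in Theorem 5.1 of [19], and we do not claim a disk.

## 5. Existence of Black Holes

We use the following theorem of Andersson–Metzger [1] and Eichmair [8]. Let the boundary of a compact initial data set be $\partial^-\sqcup\partial^+$. Suppose that $\theta<0$ on $\partial^-$ for the inward normal, and $\theta>0$ on $\partial^+$ for the outward normal. Then there is a region containing $\partial^-$ and disjoint from $\partial^+$ whose remaining boundary $\Sigma$ is a smooth closed stable surface, with $\theta=0$ for the outward normal. By Galloway–Schoen [10], stability implies
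$$\int_\Sigma\big(|\nabla f|^2+K_\Sigma f^2\big)\ge\int_\Sigma(\mu-|J|)f^2\quad\text{for all }f.\tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal K$ be a nonempty compact subset of the interior of $M$, and let $\delta>0$. Suppose that whenever $\varphi$ is smooth, $\varphi|_{\mathcal K}$ has a local maximum at $x$, and $\nabla\varphi(x)\ne0$, the level surface of $\varphi$ has $\theta\le-\delta$ at $x$ for the normal $\nabla\varphi/|\nabla\varphi|$. Then $M$ contains an apparent horizon.*

*Proof.* Let $d<\operatorname{dist}(\mathcal K,\partial M)$ be small. Take a smooth compact neighborhood $U\subset N_d(\mathcal K)$ of $\mathcal K$. Replace $p$ by $p-\chi g$, where $\chi\ge0$ is supported in $N_d(\mathcal K)$ and is large on $\partial U$. The existence theorem gives a surface $\Sigma$ enclosing $U$, which has $\theta=2\chi\ge0$ for the original data. It suffices to show that $\operatorname{dist}(\Sigma,\mathcal K)\ge d$.

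If not, take a shortest geodesic from $\Sigma$ to $\mathcal K$, joining $y\in\Sigma$ to $x\in\mathcal K$. It leaves $\Sigma$ along the inward normal. Bend $\Sigma$ slightly outward near $y$, keeping the tangency at $y$, so that $\theta(y)\ge-\delta/2$ and the geodesic has no focal point. Let $-\varphi$ be the normal distance from the bent surface. Then $\varphi$ is smooth near $x$, and $\varphi|_{\mathcal K}$ has a local maximum there.

By the Riccati equation, the level surface at $x$ has $\theta\ge-\delta/2-Cd$, where $C$ depends only on $\operatorname{Ric}$ and $\nabla p$. This is a contradiction when $Cd<\delta/2$. ∎

Assume now that $M$ has no apparent horizon. Let $\Gamma$ be a smooth null-homologous Jordan curve in the interior of $M$, and choose a Seifert surface in the interior. Remove a thin tube about $\Gamma$, and glue in a solid torus $Z$ whose meridian disk caps off the Seifert surface. Extend $g$ and $p$ arbitrarily to the resulting manifold $M^*$.

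The capped surface is the regular level $\tau=0$ of a map $\tau:M^*\to\mathbb R/\mathbb Z$ which equals $\frac12$ near $\partial M$. Let $\widetilde M$ be the cyclic covering on which $\tau$ lifts to a proper real function. Fix small open neighborhoods $U_1\Subset U$ of $Z$, with preimages $\widetilde U_1$ and $\widetilde U$. Fix also a thin collar of $\partial M$ on which $\tau=\frac12$ and whose inner boundary still satisfies $\theta_\pm>0$.

For each large integer $n$, choose smooth closed domains $O_\pm\subset\widetilde M$ with
$$\{\pm\tau\ge n\}\cup\big(\widetilde U_1\cap\{\pm\tau\ge2\}\big)\subset O_\pm\subset V_\pm:=\{\pm\tau>n-\tfrac14\}\cup\big(\widetilde U\cap\{\pm\tau>1\}\big).$$
Let $O'_\pm$ be the union of $O_\pm$ with the lifts of the collar on which $\pm\tau>0$. Fix $\delta>0$ and a smooth function $\beta$ equal to $\pm1$ for $\pm\tau\ge\frac12$. Put
$$p_n=p+\big(\tfrac\delta2\beta(\tau)+\chi_+-\chi_-\big)g,$$
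where $\chi_\pm\ge0$ is supported in $V_\pm$ and is large on the frontier of $O_\pm$.

The existence theorem applies to $(g,p_n)$ on the compact region between $O'_-$ and $O'_+$. We get a closed region $\Omega_n\supset O'_-$, disjoint from $O'_+$. Its frontier $\Sigma_n$ is stable and is homologous to $\{\tau=0\}$. For the data $(g,p)$ we have
$$\theta\le-\delta\ \text{ on }\Sigma_n\cap\{\tau\ge1\},\qquad\theta\ge\delta\ \text{ on }\Sigma_n\cap\{\tau\le-1\}.\tag{5.2}$$

We claim that $\Sigma_n\subset\{|\tau|<n-\frac14\}$ for some $n$. Suppose first that $\Sigma_n$ meets $\{\tau\ge n-\frac14\}$ for infinitely many $n$. Let $\mathcal K\subset M^*$ be the set of all limits of projections of points $x_j\in\Omega_{n_j}$ with $\tau(x_j)\to\infty$. This set is compact and nonempty. It avoids $U_1$ and a neighborhood of $\partial M$, so it lies in the interior of $M$.

Let $\varphi|_{\mathcal K}$ have a local maximum at $x$, with $\nabla\varphi(x)\ne0$. Subtracting a fourth order term, we may assume that the maximum is strict in a small closed ball about $x$. Take points $x_j$ as above whose projections tend to $x$, and let $B_j$ be the lift of this ball containing $x_j$. Let $z_j$ maximize $\varphi$ on $\Omega_{n_j}\cap B_j$.

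The projections of the $z_j$ accumulate only on $\mathcal K$, and $\varphi(z_j)\ge\varphi(x_j)$. So they converge to $x$. For large $j$ it follows that $z_j\in\Sigma_{n_j}$, and that the level surface of $\varphi$ touches $\Omega_{n_j}$ there from outside. By (5.2), this level surface has $\theta\le-\delta$ at $z_j$. In the limit the same holds at $x$. Lemma 5.1 now gives a horizon, contrary to our assumption.

If $\Sigma_n$ meets $\{\tau\le-n+\frac14\}$ infinitely often, we apply the same argument to the closures of the complements of the $\Omega_n$ and to the data $(g,-p)$. These data have the same apparent horizons. The claim is proved.

Take $\Sigma=\Sigma_n$ as in the claim. Along $\Sigma$ and away from $\widetilde U$, we have $p_n=p+\frac\delta2\beta g$. Suppose that $\mu-|J|\ge\Lambda>0$ on $N_r(\Gamma)$. Then (5.1) gives
$$\int_\Sigma\big(|\nabla f|^2+K_\Sigma f^2\big)\ge\Lambda'\int_\Sigma f^2,\qquad\Lambda'=\Lambda-C\delta,\tag{5.3}$$
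for $f$ supported over $N_r(\Gamma)\setminus\overline U$. The constant $C$ does not depend on $n$ or on $\delta\le1$.

Let $\mathcal T$ be a tube of small radius $\varepsilon$ about $\Gamma$, whose boundary encloses $\overline U$ and lifts transversally to $\Sigma$. Let $\Sigma'$ be the part of $\Sigma$ over $M\setminus\operatorname{int}\mathcal T$. Since $\Sigma$ is homologous to $\{\tau=0\}$, the projection of $\partial\Sigma'$ is homologous to $\Gamma$ in $\mathcal T$. If $\Gamma$ is not null-homologous in $N_r(\Gamma)$, some component of $\Sigma'$ with nonempty boundary must therefore reach distance $r$ from $\Gamma$.

We finish with the weighted geodesic argument of [17, 9]. By (5.3), first Dirichlet eigenfunctions on a slightly larger domain give a positive function $e^v$ with
$$-\Delta e^v+K_\Sigma e^v\ge\Lambda'e^v$$
on the part of $\Sigma'$ over $\{\operatorname{dist}(\cdot,\Gamma)\le r-\varepsilon\}$. Minimize $\int e^vds$ among paths in this part which join $\partial\Sigma'$ to distance $r-\varepsilon$. The minimizer has length $l\ge r-2\varepsilon$. Its second variation gives
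$$\int_0^le^v\big(\xi'^2-(\Lambda'+v''+v'^2)\xi^2\big)\ge0$$
for $\xi$ vanishing at both ends. With $\xi=e^{-v/2}f$ this becomes
$$\Lambda'\int_0^lf^2\le\int_0^l\big(f'^2+v'ff'-\tfrac34v'^2f^2\big)\le\frac43\int_0^lf'^2 .$$
Taking $f=\sin(\pi s/l)$ gives $l\le2\pi/\sqrt{3\Lambda'}$. Since $\delta$ and $\varepsilon$ are arbitrarily small, $r\le2\pi/\sqrt{3\Lambda}$.

A curve which meets $\partial M$ can be pushed slightly into the interior. We thus reach the following.

**Theorem 5.2.** *Assume that $H>|\operatorname{tr}_{\partial M}p|$ on $\partial M$. Let $\Gamma\subset M$ be a smooth Jordan curve which is null-homologous in $M$ but not in $N_r(\Gamma)$. If $\mu-|J|\ge\Lambda>0$ on $N_r(\Gamma)$ and*
$$r>\frac{2\pi}{\sqrt{3\Lambda}},$$
*then $M$ contains an apparent horizon.*

The tube is allowed to meet $\partial M$, and no energy condition is needed outside it. The hypothesis can be met: take a large Euclidean ball with $p=\chi g$, where $\chi$ has compact support and equals $1$ on a large concentric ball. The theorem concerns homological fillings, whereas the radius of [17] is defined by disks.

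## 6. Optimal constants and interior curves

All examples in this section have $p=0$, so apparent horizons are closed minimal surfaces.

Fix $\Lambda>0$. On the product of a disk with a line, consider the metric $ds^2+a(s)^2dx^2+b(s)^2dy^2$, where $x\in\mathbb R/2\pi\mathbb Z$. With $q=a'/a+b'/b$ and $\sigma=a'/a-b'/b$, the equation $R=2\Lambda$ reads
$$q'=-\Lambda-\tfrac34q^2-\tfrac14\sigma^2 .$$
The case $\sigma=0$ is Gromov's extremal band [11]. We take $0\le\sigma\le1/s$, with $\sigma=1/s$ near $0$ and $\sigma=0$ for $s\ge s_0$. There is a solution for which $q-1/s$ is smooth and odd near $0$, and it gives a smooth metric when $a'(0)=1$.

Comparison with the solution for $\sigma\equiv1/s$ gives $q(s_0)\ge1/(2s_0)$ for small $s_0$. So for any $\ell<2\pi/\sqrt{3\Lambda}$, we can choose $s_0$ such that the metric exists on $0\le s\le\ell$.

Let $v$ be the smooth radial solution of $(ab^2v')'=-ab^2$ with $v(\ell)=0$. The two faces of the lens $\{|y|\le\varepsilon v(s)\}$ have mean curvature $\varepsilon b+O(\varepsilon^3)>0$. Rounding off the convex edge gives a ball $M$ with $H>0$, and $\min H\to0$ as $\varepsilon\to0$.

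The disks $y=\text{const}$ are totally geodesic, so the maximum principle excludes closed minimal surfaces. The curve $\Gamma=\partial M\cap\{y=0\}$ lies at distance almost $\ell$ from the axis $s=0$. Since $\int_\Gamma dx\ne0$, it is not null-homologous off the axis.

Next take a ball of radius $r$ in hyperbolic space. It has $\mu=-3$ and $H=2\coth r$, and it contains no closed minimal surface. Its equator is not null-homologous within distance $r$, and $r$ is arbitrary. These two families give the following.

**Theorem 6.1.** *Suppose that Theorem 4.1 holds with the bound $C\pi/\sqrt{\Lambda+kc^2}$ whenever $\Lambda+kc^2>0$, even if only for data without apparent horizons. Then $C\ge2/\sqrt3$ and $k\le3/4$. No finite bound holds when $\Lambda\le-\frac34c^2$. The constant in Theorem 5.2 cannot be lowered.*

Thus (1.2) is the best bound of the form (1.1). We have not determined the best bound for each fixed $c>0$. For $\Lambda=0$ it lies between $2/c$, given by the Euclidean ball, and $4\pi/(3c)$. Nor do we know the best constant in Theorem 5.2 if the tube is required to avoid $\partial M$.

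We now show that $c$ does not control interior curves. The construction uses area preserving collars, as in Mantoulidis–Schoen [14].

Fix $r>0$. Let $f$ be smooth and strictly concave on $[-1,1]$, with $f''<0$, $f(\pm1)=0$ and $f'(\pm1)=\mp2$. Then $\gamma_f=dz^2/f+f\,dx^2$ is a smooth metric on $S^2$, with curvature $-f''/2>0$ and area form $dz\,dx$. The function $f_0=1-z^2$ gives the round metric. Choose another such function $f_1$ with $\max f_1<r^{-2}$. For large $L>6r$ put
$$g=dt^2+a(t)^2\gamma_{(1-\sigma)f_0+\sigma f_1},\qquad a=1+t/L^2,\qquad0\le t\le L .$$
Here $\sigma=\sigma_0(t/L)$, where the cutoff $\sigma_0$ vanishes near $0$ and $1$ and equals $1$ on $[\frac13,\frac23]$. In terms of the spheres $t=\text{const}$,
$$R=2K-2\partial_tH-H^2-|\mathrm{II}|^2 .\tag{6.1}$$
So $R>0$ for large $L$, and $H=2a'/a>0$.

Near both ends the spheres are round, and $R=2(1-a'^2)/a^2-4a''/a$. We close the inner end by extending $a$ as an increasing concave function, equal to $\sin(t-t_0)$ near its zero $t_0$. We continue the outer end with $0\le a''\le1/(4a)$, with equality after a short transition, until $a'=\frac12$. At that point $a$ is close to $e^{1/2}<2$.

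We obtain a ball $M$ with $R>0$ and with $H>\frac12$ on $\partial M$. Away from its center it is foliated by spheres whose mean curvature has a positive lower bound. The curve $\Gamma=\{t=L/2,\ z=0\}$ bounds an embedded disk. Its distance from $\partial M$ and from the axis $z=\pm1$ exceeds $r$. So it is not null-homologous in $N_r(\Gamma)$.

To reach vacuum we replace the matter by high frequency shear, in the spirit of Burnett [4]. Let $\chi$ be a rotationally invariant cutoff which vanishes near the axis and the center. In $\gamma_f$, replace $f$ by $fe^{-2\alpha}$, where
$$\alpha=\varepsilon\chi\sqrt R\,\sin(t/\varepsilon).$$
This preserves the area forms, and hence $H$. It changes $K$ by $O(\varepsilon)$, and it adds $\operatorname{diag}(\partial_t\alpha,-\partial_t\alpha)$ to $\mathrm{II}$. By (6.1), the new scalar curvature converges weakly to $(1-\chi^2)R$ as $\varepsilon\to0$.

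Now let $\chi\to1$ almost everywhere, and let $\varepsilon\to0$ sufficiently fast. We get uniformly Lipschitz metrics $g_j\to g$ in $C^0$, whose scalar curvatures $R_j$ are uniformly bounded and converge weakly to zero. By Rellich's theorem, the problem
$$8\Delta_{g_j}\phi_j=R_j\phi_j,\qquad\phi_j|_{\partial M}=1$$
is uniformly coercive for large $j$. The solutions are bounded in $W^{2,q}$ for every finite $q$, and any limit is harmonic. Hence $\phi_j\to1$ in $C^1$.

The metrics $\phi_j^4g_j$ are scalar flat and converge to $g$ in $C^0$. In them the spheres $t=\text{const}$ have mean curvature $\phi_j^{-2}(H+4\partial_t\log\phi_j)$. For large $j$ this is positive, and it exceeds $\frac12$ on $\partial M$. By considering the maximum of $t$, we see that there is no closed minimal surface.

**Theorem 6.2.** *For every $r>0$ there is a scalar flat metric on the closed three ball $M$, with $H>\frac12$ on $\partial M$ and with no apparent horizon, having the following property. Some Jordan curve $\Gamma$ bounds an embedded disk in $M$, satisfies $\operatorname{dist}(\Gamma,\partial M)>r$, and is not null-homologous in $N_r(\Gamma)$.*

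For $r\ge3\pi$, these vacuum data satisfy $\operatorname{Rad}(M)\ge3\pi/(2c)$, where $c=\min H$ and the radius is defined by interior curves as in [7, 15, 17]. That inequality therefore does not imply the existence of a horizon.
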